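\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\def\Ad{{\rm Ad}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\ga{{\mathfrak a}}
\def\gl{{\mathfrak l}}
\def\gk{{\mathfrak k}}
\def\gn{{\mathfrak n}}
\def\gv{{\mathfrak v}}
\def\gz{{\mathfrak z}}
\def\g{{\mathfrak g}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}

\begin{document}

\title[A short proof of univalence]{A short proof of univalence for equivariant Riemann domains over the complexification of a rank-one symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification:} 32D26, 32Q28, 53C35, 32M05}
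\thanks{{\it Key words:} Riemann domain, symmetric space, Iwasawa decomposition}

\begin{abstract}
Geatti and Iannuzzi showed that holomorphically separable, $G$-equivariant Riemann domains over the complexification $G^\C/K^\C$ of a non-compact, rank-one, Riemannian symmetric space are univalent, unless $G$ is a non-trivial covering of $PSL(2,\R)$. We give a short proof, which uses no information on the $G$-orbit structure, on Levi forms or on invariant Stein domains. An Iwasawa subgroup $NA$ reduces the problem to a Riemann surface over $\C^*$. If univalence fails, the horospherical coordinate acquires a holomorphic root, and the action of the Weyl group shows that no such root exists.
\end{abstract}

\maketitle

\section{Introduction}

Let a connected Lie group $G$ act by biholomorphisms on a complex manifold $X$. A {\it $G$-equivariant Riemann domain} over $X$ consists of a connected complex $G$-manifold $\Sigma$ and an equivariant local biholomorphism
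$$q\colon \Sigma\longrightarrow X.$$
One calls it {\it univalent} when $q$ is injective. If $X$ is Stein, the envelope of holomorphy of any invariant domain in $X$ is an equivariant Riemann domain. A univalence theorem therefore guarantees that such envelopes are again domains in $X$.

The model results concern the universal complexification $X=G^\C$. They are Bochner's tube theorem for $G=\R^n$ and the theorem of Rothaus for compact groups (\cite{Rt}). Versions for Riemann domains, covering also simply connected nilpotent groups, can be found in \cite{CL} and \cite{CIT}.

From now on $G$ is a connected, non-compact, real simple Lie group with finite center, and $K$ is a maximal compact subgroup. Our purpose is to give a short proof of the following result of L.~Geatti and A.~Iannuzzi (\cite{GI1}).

\begin{thm}
Assume that $G/K$ has rank one and that $G$ is not a non-trivial covering of $PSL(2,\R)$. Then every holomorphically separable, $G$-equivariant Riemann domain over $G^\C/K^\C$ is univalent.
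\end{thm}

Among the groups which embed in $G^\C$ only $SL(2,\R)$ is excluded, and for these groups the statement is Theorem 7.6 of \cite{GI1}. For general $G$, Remark 7.8 of that paper excludes ``coverings of $SL(2,\R)$''. This must be taken to include the non-trivial coverings of $PSL(2,\R)$ of odd degree, since the conclusion fails for them too (Example \ref{SHARP}). The hypothesis above is thus the weakest possible.

The original proof, to our knowledge the only one so far, lifts slices for the $G$-action to $\Sigma$. It rests on the determination of the orbit space of $G^\C/K^\C$ and of the topology of the principal orbits, on the Levi forms of all hypersurface orbits, and on the classification of the invariant Stein domains. The theorem was later used in \cite{GI2} to compute envelopes of holomorphy in higher rank.

None of these ingredients appears here. We work on the dense open orbit $X_0\cong N^\C\times\C^*$ of a complexified Iwasawa group $N^\C A^\C$, and write $s$ for the coordinate on $\C^*$. We may assume that $\Sigma$ is Stein, and we suppose that $q$ is not injective. Dividing out the directions of $N$ one at a time, we reach a non-univalent Riemann surface over $\C^*$ on which the positive dilations act. It follows that, over $X_0$, the function $s\circ q$ takes every value in $\C^*$ and has a holomorphic root of some order $k\ge2$. For the Weyl reflection $w$, the quotient $s/(s\circ w)$ is an explicit polynomial $f$, so $f\circ q$ is a $k$-th power as well. But the $N$-orbit of a point with $s=i$ contains a simple zero of $f$, a contradiction. The only exceptions to the last assertion occur for $PSL(2,\R)$, where a $K$-orbit supplies the contradiction instead.

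The tools are classical. The quotients in Section 3 are a special case of Heinzner's categorical quotient (\cite{He}) and a geometric form of Kiselman's minimum principle (\cite{Ki}, see also \cite{Lo}). We prove what we need of both. Their repeated use is in the spirit of the results on nilpotent groups quoted above; see also \cite{GI3} for $N$-equivariant Riemann domains over a Hermitian space $G/K$. The set $X_0$ is a standard tool in the study of the crown domain (\cite{KS}, and \cite{CK} for rank one), and $f$ is the Helgason--Schiffmann polynomial. What we add is the use of $w$ to rule out roots of $s$, and the resulting proof.

The sections are arranged as follows. Section 2 lists the results which we quote. In Section 3 we pass from a Riemann domain over a bundle to one over its base. Section 4 describes $X_0$ and $f$. The theorem is proved in Section 5. In Section 6 we recover its consequence for $G\times K$-equivariant Riemann domains over $G^\C$.

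\section{Preliminaries}

The first theorem below is due to Rossi (\cite{Ro}), the second to Docquier and Grauert (\cite{DG}).

\begin{theorem}\label{ROSSI}
A holomorphically separable Riemann domain $q\colon\Sigma\to M$ over a Stein manifold is an open subset of its envelope of holomorphy $\widehat\Sigma$. This is a Stein Riemann domain over $M$, to which $q$ and all holomorphic functions on $\Sigma$ extend.
\end{theorem}

\begin{theorem}\label{DOCGR}
A Riemann domain over a Stein manifold $M$ is Stein if every point of $M$ has a neighbourhood with Stein preimage.
\end{theorem}

In Theorem \ref{ROSSI}, automorphisms of $\Sigma$ extend uniquely to $\widehat\Sigma$. Since restriction $\mathcal O(\widehat\Sigma)\to\mathcal O(\Sigma)$ is an isomorphism of Fr\'echet spaces, a continuous group action extends to a continuous one. So it suffices to prove univalence for Stein equivariant Riemann domains. Recall also that if $\Sigma$ is Stein and $U\subset M$ is a Stein open set, then $q^{-1}(U)$ is Stein, being a closed submanifold of $\Sigma\times U$.

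Let $G/K$ have rank one, and set $X:=G^\C/K^\C$ and $o:=eK^\C$. The manifold $X$ is Stein, since $K^\C$ is reductive. It depends only on the Lie algebra $\g$, because the center of any connected group with Lie algebra $\g$ lies in the analytic subgroup with Lie algebra $\gk$. When computing in $X$ we may therefore take $G^\C$ simply connected and $K^\C$ connected.

Let $\theta$ denote the Cartan involution and its holomorphic extension. Fix an Iwasawa decomposition $G=NAK$, and let $\beta$ be the longest positive restricted root. Then
$$\gn=\gv\oplus\gz,\qquad \gv:=\g^{\beta/2},\qquad \gz:=\g^{\beta}.$$
Here $\gv$ may be zero, $[\gv,\gv]\subset\gz$, and $\gz\ne0$ is central in $\gn$. Define $H\in\ga$ by $\beta(H)=1$, and choose $w\in K$ with $\Ad_wH=-H$. We quote two facts from Helgason's book.

\begin{theorem}\label{HELG}
{\rm (i) (\cite{Hl}, Ch.~VII, Thm.~8.5)} Let $G^\C$ be simply connected and $t\in\R$. Then $\exp(itH)\in K^\C$ if and only if $t\in2\pi\Z$.

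{\rm (ii) (\cite{Hl}, Ch.~IX, Thm.~3.8)} There are Euclidean norms on $\gv$ and $\gz$ such that, for all $V\in\gv$ and $Z\in\gz$,
$$\exp\Ad_w(V+Z)\in K\exp(tH)N,\qquad\hbox{where}\quad e^t=(1+|V|^2)^2+|Z|^2.$$
\end{theorem}

Part (i) is the rank-one case of the description of the unit lattice of a simply connected, compact symmetric space. Part (ii) is the formula
$$e^{2\alpha(H(\bar n))}=(1+c|Y_1|^2)^2+4c|Y_2|^2,\qquad \bar n=\exp(Y_1+Y_2),\quad Y_j\in\g^{-j\alpha},$$
for the Iwasawa projection $H(\bar n)$, where $\alpha$ is the simple restricted root and the constant $c>0$ has been absorbed in the norms. If $2\alpha$ is not a root, then $\beta=\alpha$ and one takes the square root of this formula.

\section{From Riemann domains over a bundle to Riemann domains over its base}

Let $P\to M$ be a holomorphic fiber bundle and $q\colon\Sigma\to P$ a Riemann domain. The connected components of the fibers of the submersion $\Sigma\to M$ will be called {\it leaves}. Let $\Sigma'$ be the set of leaves with the quotient topology, and let
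$$\pi\colon\Sigma\to\Sigma',\qquad q'\colon\Sigma'\to M$$
be the natural maps. As for any foliation, $\pi$ is open. If $W\cong B\times U$ is a chart of $\Sigma$, with $B$ a ball, in which the submersion is the projection onto $U\subset M$, then $q'$ maps $\pi(W)$ homeomorphically onto $U$. So $\Sigma'$ is a connected complex manifold, a priori not Hausdorff, and $q'$ is locally biholomorphic. Points of $\Sigma'$ are closed, because leaves are. A Lie group acting compatibly on $\Sigma$, $P$ and $M$ permutes the leaves, so it acts on $\Sigma'$ and $q'$ is equivariant. Note that
\begin{equation}\label{INJ}
\hbox{if $q'$ is injective and $q$ is injective on each leaf, then $q$ is injective.}
\end{equation}

\begin{lem}\label{COMPACT}
Let $L$ be a compact, connected Lie group, $P\to M$ a holomorphic principal $L^\C$-bundle, and $q\colon\Sigma\to P$ a Stein, $L$-equivariant Riemann domain. Then $\Sigma'$ is Hausdorff and Stein.
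\end{lem}

\begin{proof}
Let $E\subset\Sigma'$ be closed and discrete, and let $c\colon E\to\C$ be any function. Then $c\circ\pi$ is locally constant on the closed submanifold $\pi^{-1}(E)$. By Cartan's Theorem B it extends holomorphically to $\Sigma$. Since $L$ is connected, it preserves each leaf, so averaging over $L$ yields an $L$-invariant extension. This extension is constant on all leaves, because the vector fields induced by $\gl$ span their tangent spaces over $\C$. Hence $c$ extends to a holomorphic function on $\Sigma'$.

Taking for $E$ a pair of points, we see that $\Sigma'$ is holomorphically separable, and in particular Hausdorff. Taking $E$ infinite and $c$ unbounded, we see that it is holomorphically convex.
\end{proof}

\begin{lem}\label{LINE}
Let $M$ be a Stein manifold and let $\R$ act on $\C\times M$ by translations in the first factor. Let $q\colon\Sigma\to\C\times M$ be a Stein, $\R$-equivariant Riemann domain. Then $q$ is injective on each leaf, and $\Sigma'$ is Hausdorff and Stein.
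\end{lem}

\begin{proof}
Let $u$ be the first component of $q$ and let $\Lambda$ be a leaf. The action identifies $\Lambda$ with $\R\times C$, where $C:=\Lambda\cap\{\re u=0\}$. So $C$ is a connected one-dimensional manifold. The local homeomorphism $\im u\colon C\to\R$ is then injective, and therefore $u$ is injective on $\Lambda$.

The subgroup $\Z\subset\R$ acts freely and properly on $\Sigma$, as it does on $\C\times M$. Replacing $u$ by $e^{2\pi iu}$ makes $\Sigma/\Z$ an $S^1$-equivariant Riemann domain over $\C^*\times M$. For a disc $\Delta\subset\C^*$, the part of $\Sigma/\Z$ over $\Delta\times M$ is biholomorphic to the Stein manifold $q^{-1}(\widetilde\Delta\times M)$, where $\widetilde\Delta\subset\C$ is a lift of $\Delta$. By Theorem \ref{DOCGR}, $\Sigma/\Z$ is Stein. Its leaf space is $\Sigma'$, because the leaves of $\Sigma$ are $\Z$-invariant. Now apply Lemma \ref{COMPACT}.
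\end{proof}

\section{Horospherical coordinates on $G^\C/K^\C$}

\begin{lem}\label{COORD}
The orbit $X_0:=N^\C A^\C\cdot o$ is the complement of a proper analytic subset of $X$. The map
$$\gv^\C\times\gz^\C\times\C^*\longrightarrow X_0,\qquad (V,Z,e^\tau)\mapsto\exp(V+Z)\exp(\tau H)\cdot o,$$
is well defined and biholomorphic.
\end{lem}

\begin{proof}
The points where the vector fields induced by $\gn^\C\oplus\ga^\C$ fail to span the tangent space form an analytic subset, which does not contain $o$. Its complement is connected and is a union of open $N^\C A^\C$-orbits. Hence it equals $X_0$.

It remains to find the isotropy group of $o$. If $n\in N^\C$ and $n\exp(\tau H)\in K^\C$, then this element is fixed by $\theta$, that is $\theta(n)=n\exp(2\tau H)$. As $\theta(N^\C)$ meets $N^\C A^\C$ trivially, we get $n=e$ and $\exp(2\tau H)=e$. So $\tau$ is imaginary, and by Theorem \ref{HELG}(i) the isotropy group is $\exp(2\pi i\Z H)$.
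\end{proof}

We use $(V,Z,s)$, with $s=e^\tau$, as coordinates on $X_0$. The function $s$ is $N^\C$-invariant, and $\exp(tH)$ multiplies it by $e^t$. Let $\langle\cdot,\cdot\rangle$ denote the $\C$-bilinear extensions of the scalar products of Theorem \ref{HELG}(ii), and define $f\in\mathcal O(X_0)$ by
$$f:=(s+\langle V,V\rangle)^2+\langle Z,Z\rangle.$$

\begin{lem}\label{WEYL}
On $X_0\cap w^{-1}X_0$ one has $s/(s\circ w)=f$.
\end{lem}

\begin{proof}
This set is connected by Lemma \ref{COORD}, and it contains the totally real submanifold $G\cdot o=NA\cdot o$ of maximal dimension. So it is enough to consider points $x=(V,Z,s)$ with $V$, $Z$ real and $s=e^t>0$. For these,
$$w\cdot x=\exp(-tH)\,\bar n\cdot o,\qquad \bar n:=\exp\Ad_w(s^{-1/2}V+s^{-1}Z).$$
Theorem \ref{HELG}(ii), applied to $\bar n^{-1}$, computes $1/s(\bar n\cdot o)$ and gives
$$\frac1{s(w\cdot x)}=s\left(\Bigl(1+\frac{|V|^2}{s}\Bigr)^2+\frac{|Z|^2}{s^2}\right)=\frac{f(x)}{s}.\qedhere$$
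\end{proof}

\begin{lem}\label{ZERO}
Let $x=(V,Z,i)\in X_0$. If $\dim\gn=1$, assume that $\im Z=0$. Then the orbit $N\cdot x$ contains a point where $f=0$ and $df\ne0$.
\end{lem}

\begin{proof}
Set $u:=i+\langle V,V\rangle$. On $\{s=i\}$ one has $f=u^2+\langle Z,Z\rangle$ and $\partial f/\partial s=2u$. So we have to move $x$ by $N$ until $u\ne0$ and $\langle Z,Z\rangle=-u^2$. The subgroup $\exp\gz$ changes $\re Z$ arbitrarily and fixes $V$ and $\im Z$.

If $\gv=0$, then $u=i$. Take $\re Z$ orthogonal to $\im Z$ with $|\re Z|^2=1+|\im Z|^2$, which is possible since $\dim\gz\ge2$ or $\im Z=0$. Then $\langle Z,Z\rangle=1=-u^2$.

If $\gv\ne0$, first apply $\exp(-\re V)$. The new coordinates satisfy
$$V=irE,\qquad \im Z=\rho F,$$
for some $r,\rho\ge0$ and unit vectors $E\in\gv$, $F\in\gz$. Next apply $\exp(\lambda E)$, with $\lambda:=\sqrt{r^2+\rho}$. Since $[E,V]=0$, this leaves $Z$ unchanged and replaces $V$ by $(\lambda+ir)E$. Now
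$$u=\rho+i(1+2\lambda r)\ne0.$$
The vector $iuF$ has the same imaginary part $\rho F$ as $Z$. So an element of $\exp\gz$ brings $Z$ to $iuF$, and then $\langle Z,Z\rangle=-u^2$.
\end{proof}

\section{Univalence over $G^\C/K^\C$}

We first determine how univalence can fail over $X_0$.

\begin{prop}\label{ROOT}
Let $q\colon\Sigma_0\to X_0$ be a Stein, $NA$-equivariant Riemann domain which is not univalent. Then $s\circ q$ maps $\Sigma_0$ onto $\C^*$, and $s\circ q=h^k$ for some $h\in\mathcal O(\Sigma_0)$ and some integer $k\ge2$.
\end{prop}

\begin{proof}
Let $E_1,\dots,E_m$ be a basis of $\gz$ followed by a basis of $\gv$. The span of $E_1,\dots,E_j$ is an ideal of $\gn\oplus\ga$. If $N_j^\C$ is the corresponding complex subgroup, then $NA$ acts on $X_j:=N_j^\C\backslash X_0$. Write the points of $X_0$ as
$$\exp(u_1E_1)\cdots\exp(u_mE_m)\exp(\tau H)\cdot o.$$
Then $(u_{j+1},\dots,u_m,s)$ identifies $X_j$ with $\C^{m-j}\times\C^*$. In particular $X_{j-1}=\C\times X_j$, and $\exp(\R E_j)$ acts on it by translations in the first factor.

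Applying Lemma \ref{LINE} $m$ times, we obtain Stein, $NA$-equivariant Riemann domains $q_j\colon\Sigma_j\to X_j$, with $\Sigma_j:=\Sigma_{j-1}'$. By (\ref{INJ}), none of them is univalent. The function $s\circ q$ is the composition of the surjection $\Sigma_0\to\Sigma_m$ with $q_m\colon\Sigma_m\to X_m=\C^*$. So it suffices to show that $q_m$ is onto and has a root of order $k\ge2$.

The group $A$ acts on $\C^*$ by positive dilations, so $\Sigma_m\cong A\times C$ with $C:=q_m^{-1}(S^1)$. Thus $C$ is a connected one-dimensional manifold, and $q_m\colon C\to S^1$ is a non-injective local homeomorphism. If $C$ is a circle, this map is a covering with $k\ge2$ sheets. If $C$ is an interval, then $\arg q_m$ identifies it with an interval of length greater than $2\pi$, and we take $k=2$. In both cases $q_m$ is onto and has a continuous, hence holomorphic, $k$-th root on $\Sigma_m$.
\end{proof}

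\begin{theorem}\label{MAIN}
Let $G$ be a connected, real simple Lie group of real rank one with finite center, which is not a non-trivial covering of $PSL(2,\R)$. Then every holomorphically separable, $G$-equivariant Riemann domain $q\colon\Sigma\to G^\C/K^\C$ is univalent.
\end{theorem}

\begin{proof}
By Section 2 we may assume that $\Sigma$ is Stein. Then $\Sigma_0:=q^{-1}(X_0)$ is Stein. It is connected, being the complement of a proper analytic subset of $\Sigma$.

Suppose that two distinct points of $\Sigma$ have the same image. They have disjoint neighbourhoods which are mapped onto one open set, and this set meets $X_0$. So $q$ is not injective on $\Sigma_0$. By Proposition \ref{ROOT}, we have $s\circ q=h^k$ on $\Sigma_0$ with $k\ge2$, and there is $\zeta\in\Sigma_0$ with $q(\zeta)=(V,Z,i)$.

\smallskip
(i) {\it Assume that $\dim\gn>1$ or $\im Z=0$.} By Lemma \ref{WEYL}, the function $\varphi:=h/(h\circ w)$ satisfies
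$$\varphi^k=f\circ q\qquad\hbox{on}\quad\Sigma_0\cap w^{-1}\Sigma_0.$$
This set is the complement of a proper analytic subset of $\Sigma_0$, and the identity shows that $\varphi$ is locally bounded near that subset. By Riemann's extension theorem, $\varphi$ extends holomorphically to $\Sigma_0$, and the identity persists. Since $k\ge2$, the differential of $f\circ q$ vanishes at every zero of $f\circ q$. But by Lemma \ref{ZERO}, the orbit $N\cdot\zeta\subset\Sigma_0$ contains a zero at which it does not vanish. This is a contradiction.

\smallskip
(ii) {\it Assume that $\dim\gn=1$ and $\im Z\ne0$.} Then $\g\cong\mathfrak{sl}(2,\R)$, so $G=PSL(2,\R)$ by hypothesis. Here $X$ is the complement of the diagonal in $\PP^1\times\PP^1$, with $o=(i,-i)$. The groups $N$ and $A$ are the real translations and the positive dilations. After identifying $\gz$ with $\R$, the point with coordinates $(Z,s)$ is $(Z+is,Z-is)$. In particular $q(\zeta)=(z_1,z_2)=(Z-1,Z+1)$, and $z_1$, $z_2$ lie both in the upper or both in the lower half-plane. The rotations
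$$g_t\colon z\mapsto\frac{z\cos t-\sin t}{z\sin t+\cos t},\qquad 0\le t\le\pi,$$
form a closed loop in $G$. Hence $t\mapsto g_t\cdot\zeta$ is a closed loop in $\Sigma_0$, along which
$$s\circ q=\frac{g_t(z_1)-g_t(z_2)}{2i}=\frac{i}{(z_1\sin t+\cos t)(z_2\sin t+\cos t)}.$$
The two factors in the denominator go from $1$ to $-1$ through the same half-plane. So $s\circ q$ has winding number $\pm1$ along the loop. Since the winding number of $h^k$ is a multiple of $k$, this is again a contradiction.
\end{proof}

The hypothesis on $G$ cannot be weakened. The following construction is the one of \cite{GI1}, Example 7.7, carried out for an arbitrary degree.

\begin{exa}\label{SHARP}
In the model used in (ii), consider the Stein domain
$$D:=\{(z_1,z_2)\ :\ \im z_1>0,\ \im z_2>0,\ z_1\ne z_2\}.$$
The map $(g,r)\mapsto g\cdot(i,ir)$ is a diffeomorphism from $PSL(2,\R)\times(1,\infty)$ onto $D$. If $G$ covers $PSL(2,\R)$ with degree $d\ge2$, then $G\times(1,\infty)\to D$ is a connected, $G$-equivariant covering with $d$ sheets. With the complex structure pulled back from $D$, it is Stein by Theorem \ref{DOCGR}. For odd $d$ the center of $G$ has odd order, so $G$ is not a covering of $SL(2,\R)$.
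\end{exa}

\section{Univalence over $G^\C$}

Let $G\times K$ act on $G^\C$ by $(g,k)\cdot z:=gzk^{-1}$. As in \cite{GI1}, Sections 3 and 8, univalence over $G^\C$ follows by dividing out $K$. Here we quote one more result: for a compact, connected group $K$, every Stein, $K$-equivariant Riemann domain over $K^\C$ is univalent (\cite{CL}, \cite{CIT}).

\begin{theorem}\label{GROUP}
Let $G\ne SL(2,\R)$ be a connected, real simple Lie group of real rank one, embedded in $G^\C$. Then every holomorphically separable, $G\times K$-equivariant Riemann domain $p\colon Y\to G^\C$ is univalent.
\end{theorem}

\begin{proof}
We may assume that $Y$ is Stein. Lemma \ref{COMPACT}, applied to the principal $K^\C$-bundle $G^\C\to X$, yields a Stein, $G$-equivariant Riemann domain $Y'\to X$. It is univalent by Theorem \ref{MAIN}. Each leaf of $Y$ is a Stein, $K$-equivariant Riemann domain over a coset $zK^\C\cong K^\C$, so $p$ is injective on it. The statement follows from (\ref{INJ}).
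\end{proof}

Theorem 8.1 of \cite{GI1} is stated for groups with finite center, but the assumption $G\subset G^\C$ cannot be dropped.

\begin{exa}
For $SU(n,1)$, with $n\ge2$, the space $X$ consists of the pairs of non-orthogonal lines in $\C^{n,1}$. The pairs of negative lines form an invariant neighbourhood of $o$, biholomorphic to a product of two balls. Its preimage $\Omega$ in $SL(n+1,\C)$ is Stein and is a $K^\C$-bundle over a contractible base. So the inclusion $SU(n,1)\subset\Omega$ induces an isomorphism of fundamental groups, both equal to $\Z$. Let $G$ be the $d$-fold covering of $SU(n,1)$, with $d\ge2$. Then $G^\C=SL(n+1,\C)$, and the action of $G\times K$ lifts to the connected $d$-fold covering of $\Omega$. This covering is Stein and is not univalent.
\end{exa}

\begin{thebibliography}{CIT}

\bibitem[CK]{CK} R. Camporesi, B. Kr\"otz, {\it The complex crown for homogeneous harmonic spaces}, arXiv:1004.4085.

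\bibitem[CIT]{CIT} E. Casadio Tarabusi, A. Iannuzzi, S. Trapani, {\it Globalizations, fiber bundles, and envelopes of holomorphy}, Math. Z. {\bf 233} (2000), 535--551.

\bibitem[CL]{CL} G. Coeur\'e, J.-J. Loeb, {\it Univalence de certaines enveloppes d'holomorphie}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 302} (1986), 59--61.

\bibitem[DG]{DG} F. Docquier, H. Grauert, {\it Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. {\bf 140} (1960), 94--123.

\bibitem[GI1]{GI1} L. Geatti, A. Iannuzzi, {\it Univalence of equivariant Riemann domains over the complexifications of rank-one Riemannian symmetric spaces}, Pacific J. Math. {\bf 238} (2008), 275--330. Statements and numbers are quoted from the preprint arXiv:math/0612169.

\bibitem[GI2]{GI2} L. Geatti, A. Iannuzzi, {\it Invariant envelopes of holomorphy in the complexification of a Hermitian symmetric space}, arXiv:1310.7339.

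\bibitem[GI3]{GI3} L. Geatti, A. Iannuzzi, {\it Geometry of Hermitian symmetric spaces under the action of a maximal unipotent group}, arXiv:2210.16213.

\bibitem[He]{He} P. Heinzner, {\it Geometric invariant theory on Stein spaces}, Math. Ann. {\bf 289} (1991), 631--662.

\bibitem[Hl]{Hl} S. Helgason, {\it Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, New York, 1978.

\bibitem[Ki]{Ki} C. O. Kiselman, {\it The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. {\bf 49} (1978), 137--148.

\bibitem[KS]{KS} B. Kr\"otz, R. J. Stanton, {\it Holomorphic extensions of representations: (I) automorphic functions}, Ann. of Math. {\bf 159} (2004), 641--724.

\bibitem[Lo]{Lo} J.-J. Loeb, {\it Action d'une forme r\'eelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques}, Ann. Inst. Fourier {\bf 35} (1985), 59--97.

\bibitem[Ro]{Ro} H. Rossi, {\it On envelopes of holomorphy}, Comm. Pure Appl. Math. {\bf 16} (1963), 9--17.

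\bibitem[Rt]{Rt} O. S. Rothaus, {\it Envelopes of holomorphy of domains in complex Lie groups}, in: Problems in Analysis, Princeton Univ. Press, 1970, 309--317.

\end{thebibliography}

\end{document}
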